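\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\title{Optimal dimensions for the regularity of extremal solutions
to Gelfand-type problems with a vanishing weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the extremal solution to $-\Delta u=\lambda a(x)f(u)$ in a smooth
bounded domain of $\R^N$, where $f$ is a general convex superlinear function
and $a\ge0$ is a weight of class $C^\alpha$ with an arbitrary zero set. We
prove that the extremal solution is bounded if $N\le\min\{9,4+\alpha\}$, and
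that it has finite energy if $N\le 6+2\alpha$. Both ranges are optimal for
every $\alpha\ge0$. This answers the weighted versions of the problems of
Brezis and of Brezis--V\'azquez.
\end{abstract}

\section{Introduction}
The subject of this paper is the Gelfand-type problem
\begin{equation}\label{P}\tag{\mbox{$\mathrm{P}_\lambda$}}
\left\{\begin{aligned}
-\Delta u&=\lambda a(x)f(u) & &\text{in }\Omega,\\
u&>0 & &\text{in }\Omega,\\
u&=0 & &\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\lambda>0$, $\Omega$ is a smooth bounded domain in $\R^N$ with
$N\ge3$, and
\begin{equation}\label{eq:f}
f\in C^\infty([0,\infty)),\quad f(0)>0,\quad f'\ge0,\quad f''\ge0,\quad
\lim_{t\to\infty}\frac{f(t)}{t}=\infty.
\end{equation}
For some $\alpha\ge0$, the weight satisfies
\begin{equation}\label{eq:a}
a\in C^\alpha(\R^N),\quad a\ge0\ \text{ in }\R^N,\quad \int_\Omega a\,dx>0.
\end{equation}
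Here $C^0(\R^N)$ stands for $L^\infty(\R^N)$. If $\alpha=k+\sigma$ with an
integer $k\ge0$ and $\sigma\in(0,1]$, then $C^\alpha(\R^N)$ is the Banach
space $C^{k,\sigma}(\R^N)$. Thus $C^m=W^{m,\infty}$ for every integer $m\ge0$.

There is a threshold $\lambda^*\in(0,\infty)$ such that problem~\eqref{P} has
a minimal bounded solution $u_\lambda$ for $\lambda<\lambda^*$ and no bounded
solution for $\lambda>\lambda^*$. The increasing limit $u^*$ of $u_\lambda$
as $\lambda\uparrow\lambda^*$ is called the extremal solution. We determine
all pairs $(N,\alpha)$ for which each of the following properties holds for
every $\Omega$, $f$, and $a$.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $u^*$ belongs to $L^\infty(\Omega)$.
\item $u^*$ belongs to $H^1_0(\Omega)$.
\end{enumerate}

Let us first recall the case $a\equiv1$. Joseph and Lundgren \cite{JL} showed
that (A) fails for $f(t)=e^t$ in a ball if $N\ge10$. Crandall and Rabinowitz
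\cite{CR} proved (A) for exponential and power nonlinearities if $N\le9$. For
general $f$, Brezis \cite{B} asked whether (A) holds for $N\le9$, and Brezis
and V\'azquez \cite{BV} asked whether (B) holds in all dimensions. Nedev
\cite{N} obtained (A) for $N\le3$ and (B) for $N\le5$. After further progress
in \cite{CC,C,V}, both questions were answered affirmatively by Cabr\'e,
Figalli, Ros-Oton, and Serra \cite{CFRS}. The assumptions on $f$ have
recently been relaxed by Huang, Zhou, and Zou \cite{HZZ} in the interior and
by Le \cite{Le} up to the boundary. (See \cite{C2,D} for surveys.)

Weights with zeros appear in H\'enon-type equations and, with a singular
nonlinearity, as permittivity profiles in MEMS models (see \cite{EGG}). The
argument of \cite{CR} applies to any bounded weight, so the model
nonlinearities do not see the zeros of $a$. For general $f$, the closest
results to ours are those of Erneta \cite{E1,E2}, who extended \cite{CFRS} to
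uniformly elliptic operators with Lipschitz leading coefficients. They cover
problem~\eqref{P} when $a$ is Lipschitz and \emph{bounded away from zero}.
Radial solutions for the weight $|x|^\ell$ were treated by Mart\'inez-Baena
and Villegas (see \cite{MB}). For a general weight with zeros, even a smooth
one, we know of no result beyond the ranges $N\le3$ and $N\le5$ given by
Nedev's argument. The obstacle is that the estimates in \cite{C,CFRS,E1,E2}
use first derivatives of $u$ as test functions. Differentiating the equation
produces the term $f(u)\nabla a$, which $\Delta u$ does not control near the
zeros of $a$.

We use the following notion of solution.
\begin{Definition}
A nonnegative function $u\in H^1_0(\Omega)\cap L^\infty(\Omega)$ is a
\emph{solution} (resp.\ \emph{supersolution}) to problem~\eqref{P} if
$-\Delta u=\lambda af(u)$ (resp.\ $-\Delta u\ge\lambda af(u)$) weakly in
$\Omega$. A solution $u$ is \emph{stable} if
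\[
\int_\Omega\lambda af'(u)\xi^2\,dx\le\int_\Omega|\nabla\xi|^2\,dx
\quad\text{for all }\xi\in H^1_0(\Omega).
\]
We denote by $\lambda^*$ the supremum of those $\lambda$ for which a solution
exists.
\end{Definition}

Our first two theorems give sufficient conditions for (A) and (B). Nothing is
assumed about the zero set of $a$, which may meet $\partial\Omega$.
\begin{Theorem}\label{T1}
Assume \eqref{eq:f} and \eqref{eq:a}. If $N\le\min\{9,4+\alpha\}$, then
$u^*\in L^\infty(\Omega)$. In particular, $u^*$ is a solution to
problem~\eqref{P} with $\lambda=\lambda^*$.
\end{Theorem}
\begin{Theorem}\label{T2}
Assume \eqref{eq:f} and \eqref{eq:a}. If $N\le6+2\alpha$, then
$u^*\in H^1_0(\Omega)$.
\end{Theorem}
Hence, for a smooth nonnegative weight, (A) holds if $N\le9$ and (B) holds in
every dimension. The third theorem shows that a weight of limited smoothness
does lower these ranges, and that a single zero is enough.
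\begin{Theorem}\label{T3}
Let $\Omega$ be the unit ball. In each of the following cases there exist $f$
satisfying \eqref{eq:f} and a radial weight $a$, smooth and positive in
$\R^N\setminus\{0\}$, with the stated properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $N\ge5$, then $a\in C^\alpha(\R^N)$ for all $\alpha<N-4$ and
$u^*\in H^1_0(\Omega)\setminus L^\infty(\Omega)$.
\item If $N\ge7$, then $a\in C^\alpha(\R^N)$ for all $\alpha<(N-6)/2$ and
$u^*\notin H^1_0(\Omega)$.
\end{enumerate}
\end{Theorem}
Together with the example of \cite{JL}, these results give
\[
\text{(A) always holds}\iff N\le\min\{9,4+\alpha\},\qquad
\text{(B) always holds}\iff N\le6+2\alpha.
\]
For instance, when $N=9$, the extremal solution is bounded for all weights in
$C^{4,1}$, but not for all weights in $\bigcap_{\sigma<1}C^{4,\sigma}$.

\begin{Remark}
The ranges are optimal for the class \eqref{eq:a}; an individual weight may
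behave better. Note also that \eqref{eq:a} requires $a\ge0$ on both sides of
$\partial\Omega$. A weight with a simple zero on $\partial\Omega$ is
therefore covered only with $\alpha\le1$.
\end{Remark}

We outline the proofs. We estimate the Green potential of $af(u)$ over dyadic
shells around a point $x$. To the ball $B(x,r)$ we attach a level $\tau$ at
which $f'(\tau)\,r^2\sup_{B(x,r)}a$ is a small constant. The values of $u$
below these levels contribute a term that can be absorbed. For the values
above them, there are two cases.

If $\sup_{B(x,r)}a\lesssim r^\alpha$, then the Green function on the shell is
bounded by a power of $f'(u)$, and Nedev's estimate applies. This is the
source of the numbers $4+\alpha$ and $6+2\alpha$. Otherwise $a$ is close to a
nonzero polynomial on the ball. Then a regularized Green function is a
subsolution of $-\Delta-\frac12\lambda f'(\tau)a$ (see Lemma~\ref{L:chi}),
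and we pair it with $(u-\tau)_+$ in the stability form (see
Lemma~\ref{L:pair}). Erneta's estimates enter only for $6\le N\le 9$, on one
ball where $a$ is comparable to a constant.

The paper is arranged as follows. Section~2 collects known facts and reduces
Theorems~\ref{T1} and~\ref{T2} to a priori estimates. In Section~3 we draw
two consequences of stability. Section~4 contains the potential estimate. We
prove the a priori estimates in Section~5 and Theorem~\ref{T3} in Section~6.

\section{Preliminaries}
We begin with standard properties of minimal solutions (see e.g.\ \cite{D}).
\begin{Lemma}\label{L:min}
Assume \eqref{eq:f} and \eqref{eq:a}. If problem~\eqref{P} has a
supersolution, then it has a solution $u_\lambda$ lying below every
supersolution. Moreover, $0<\lambda^*<\infty$, and $u_\lambda$ exists, is
stable, and increases with $\lambda$ for $0<\lambda<\lambda^*$.
\end{Lemma}
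\begin{proof}
Monotone iteration starting from $0$ gives the first assertion and the
monotonicity in $\lambda$. The torsion function of $\Omega$ is a
supersolution for small $\lambda$, so $\lambda^*>0$. If $z\in C^1(\Omega)$ is
positive and $-\Delta z\ge Wz$ with $W$ bounded, then testing with $\xi^2/z$
gives $\int W\xi^2\le\int|\nabla\xi|^2$ for $\xi\in C^\infty_c(\Omega)$.
Since $f(t)\ge ct$ for some $c>0$, we may take $z=u_\lambda$ and
$W=c\lambda a$, whence $\lambda^*<\infty$. For $\lambda<\lambda'<\lambda^*$,
convexity allows $z=u_{\lambda'}-u_\lambda$ and $W=\lambda af'(u_\lambda)$,
whence stability.
\end{proof}

Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$, and let
$\delta(x):=\operatorname{dist}(x,\partial\Omega)$. For $\rho\ge0$ and
$x,z\in\Omega$, set
\[
\Gamma_\rho(x,z):=R^{2-N}\min\Big\{1,\frac{\delta(x)}{R}\Big\}
\min\Big\{1,\frac{\delta(z)}{R}\Big\},\qquad R:=\rho+|x-z|.
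\]
The estimates of Widman \cite{W} and Zhao \cite{Z} can be written as
\begin{equation}\label{eq:G}
C^{-1}\Gamma_0(x,z)\le G(x,z)\le C\,\Gamma_0(x,z),\qquad C=C(\Omega).
\end{equation}
The kernel $\Gamma_\rho$ is nonincreasing in $\rho$, and replacing $R$ by
$mR$ with $m\ge1$ reduces it by a factor of at most $m^N$. Since $\Omega$ is
smooth, there exist $r_\Omega,\kappa\in(0,1)$ such that
\begin{equation}\label{eq:cork}
\Omega\cap B(x,\rho)\text{ contains a ball of radius }2\kappa\rho
\quad\text{for all }x\in\Omega,\ 0<\rho\le r_\Omega.
\end{equation}

The next result is due to Erneta. The interior case is the main theorem of
\cite{E1}, and the boundary case is \cite[Theorem 1.2]{E2}.
\begin{Proposition}\label{P:Ern}
Let $N\le9$, and let $D$ be $B(0,1)$ or $B(0,1)\cap\{x_N>0\}$. Let
$\mathcal L=\sum c_{ij}\partial_{ij}+\sum c_i\partial_i$ be uniformly
elliptic with coefficients in $C^\infty(\overline D)$. Let $g\in C^1(\R)$ be
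nonnegative, nondecreasing, and convex. Suppose that
$w\in C^\infty(\overline D)$ is nonnegative, solves $-\mathcal Lw=g(w)$, and
vanishes on $\{x_N=0\}$ if $D$ is the half-ball. Suppose also that
$\mathcal L\varphi+g'(w)\varphi\le0$ for some positive $\varphi\in C^2(D)$.
Then
\[
\sup_{D\cap B(0,1/2)}w\le C\|w\|_{L^1(D)},
\]
where $C$ depends only on $N$, the ellipticity constants,
$\|\nabla c_{ij}\|_{L^\infty}$, and $\|c_i\|_{L^\infty}$.
\end{Proposition}

Theorems~\ref{T1} and~\ref{T2} follow from estimates for smooth positive
weights which do not depend on the infimum of the weight.
\begin{Proposition}\label{P:main}
Assume \eqref{eq:f}, and let $\alpha\ge0$ and $\Lambda\ge1$. Let
$b\in C^\infty(\R^N)$ be positive with $\|b\|_{C^\alpha}\le\Lambda$. Let
$u\in C^\infty(\overline\Omega)$ be a stable solution to
\[
-\Delta u=b(x)f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
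\]
Then the following hold with $C=C(N,\Omega,f,\alpha,\Lambda)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $N\le\min\{9,4+\alpha\}$, then $\|u\|_{L^\infty(\Omega)}\le C$.
\item If $N\le6+2\alpha$, then $\|\nabla u\|_{L^2(\Omega)}\le C$.
\end{enumerate}
\end{Proposition}
\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}, assuming
Proposition~\ref{P:main}]
Fix $\lambda<\lambda_1<\lambda_2<\lambda^*$ and set
$M:=\|u_{\lambda_2}\|_{L^\infty}$. Let $a_k$ be the sum of $1/k$ and the
mollification of $a$ at scale $1/k$. Then
$\|a_k\|_{C^\alpha}\le\|a\|_{C^\alpha}+1$, and $a_k\to a$ in $L^q(\Omega)$
for all $q<\infty$. The solution $e_k\in H^1_0(\Omega)$ of
\[
-\Delta e_k=\lambda_1f(M+1)|a_k-a|
\]
is nonnegative and tends to $0$ uniformly. For large $k$ we have $e_k\le1$
and $\lambda_1f(u_{\lambda_2}+e_k)\le\lambda_2f(u_{\lambda_2})$. Thus
$u_{\lambda_2}+e_k$ is a supersolution for the weight $a_k$ and the parameter
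$\lambda_1$.

By Lemma~\ref{L:min}, the minimal solution $u_k$ for $a_k$ and $\lambda$ is
stable and satisfies $u_k\le M+1$. It is smooth by elliptic regularity, so
Proposition~\ref{P:main} applies with $b=\lambda a_k$ and with $\Lambda$
independent of $k$ and $\lambda$. A subsequence of $\{u_k\}$ converges in
$C^1(\overline\Omega)$ to a solution $\widetilde u$ to problem~\eqref{P},
which obeys the same bounds. Finally, $u_\lambda\le\widetilde u$, and
therefore
\[
\|\nabla u_\lambda\|_{L^2}^2=\lambda\int_\Omega au_\lambda f(u_\lambda)\,dx
\le\lambda\int_\Omega a\widetilde uf(\widetilde u)\,dx
=\|\nabla\widetilde u\|_{L^2}^2.
\]
Letting $\lambda\uparrow\lambda^*$, we obtain both theorems.
\end{proof}

\section{Consequences of stability}
In Sections~3--5, $b$ and $u$ are as in Proposition~\ref{P:main}. Constants
depend only on $N$, $\Omega$, $f$, $\alpha$, and $\Lambda$, and $X\asymp Y$
means $C^{-1}Y\le X\le CY$. We write
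\[
d\mu:=bf(u)\,dx,\qquad
Q(\xi,\zeta):=\int_\Omega\big(\nabla\xi\cdot\nabla\zeta-bf'(u)\xi\zeta\big)\,dx.
\]
By stability, $0\le Q(\xi,\xi)\le\|\nabla\xi\|_{L^2}^2$ for
$\xi\in H^1_0(\Omega)$. The first lemma is Nedev's computation \cite{N}, with
the term containing $f''$ retained.
\begin{Lemma}\label{L:Ned}
We have
\[
\int_\Omega(1+f'(u))\,d\mu+\int_0^\infty f(t)f''(t)\,\mu(\{u>t\})\,dt\le C.
\]
\end{Lemma}
\begin{proof}
Set $\Phi(t):=\int_0^tff''\,ds$ and $g(t):=\int_0^t(f')^2\,ds$. Integration
by parts gives $g\le ff'-\Phi$. We use stability with $\xi=f(u)-f(0)$ and
test the equation with $g(u)$. This yields
\[
\int_\Omega bf'(u)(f(u)-f(0))^2\,dx\le\int_\Omega g(u)\,d\mu
\le\int_\Omega\big(f(u)f'(u)-\Phi(u)\big)\,d\mu.
\]
Expanding the square, we get
$\int_\Omega\Phi(u)\,d\mu\le2f(0)\int_\Omega f'(u)\,d\mu$.

Since $f$ and $f'$ tend to infinity, so does $\Phi/f'$. Hence there is $t_0$,
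depending only on $f$, such that $\Phi\ge(2f(0)+1)f'+1$ on $[t_0,\infty)$. As
$\mu(\{u<t_0\})\le\Lambda f(t_0)|\Omega|$, it follows that
$\int_\Omega(1+f'(u))\,d\mu\le C$. Then $\int_\Omega\Phi(u)\,d\mu\le C$ as
well, and this integral is the second term in the statement by Fubini's
theorem.
\end{proof}

Set $v_0:=f'(0)+1$. The next lemma controls the part of $\mu$ above a
suitable level.
\begin{Lemma}\label{L:pair}
For each $v\ge v_0$, there is $\tau(v)>0$ with $v\le f'(\tau(v))\le2v$ such
that the measure
\[
d\nu_v:=b\,\big(f(u)-f(\tau(v))\big)_+\,dx
\]
satisfies
\begin{equation}\label{eq:pair}
\int_\Omega\chi\,d\nu_v\le\frac Cv\,\|\nabla\chi\|_{L^2(\Omega)}
\end{equation}
for every nonnegative $\chi\in H^1_0(\Omega)$ with
$-\Delta\chi\le\frac v2\,b\chi$ in $\Omega$.
\end{Lemma}
\begin{proof}
The integral of $f''$ over the interval $\{v\le f'\le2v\}$ equals $v$. By
Lemma~\ref{L:Ned}, this interval contains a point $\tau$ such that
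$f(\tau)\mu(\{u>\tau\})\le C/v$. Let $w:=(u-\tau)_+$. On $\{u>\tau\}$,
convexity gives
\[
vw\le f(u)-f(\tau)\le f'(u)w.
\]
Testing the equation with $w$, we find
\[
Q(w,w)=\int_\Omega b\,\big(f(u)-f'(u)w\big)w\,dx
\le f(\tau)\int_\Omega bw\,dx
\le\frac{f(\tau)}{v}\,\mu(\{u>\tau\})\le\frac{C}{v^2}.
\]
On the other hand, $f'(u)\ge v$ where $w>0$, so that
\[
-Q(w,\chi)\ge\int_\Omega b\Big(f'(u)-\frac v2\Big)w\chi\,dx
\ge\frac12\int_\Omega bf'(u)w\chi\,dx\ge\frac12\int_\Omega\chi\,d\nu_v.
\]
The Cauchy--Schwarz inequality for the nonnegative form $Q$ gives
\eqref{eq:pair}.
\end{proof}

\section{Estimates of Green potentials}
The aim of this section is Proposition~\ref{P:pot} below. Set
\[
\beta(x,r):=\sup_{B(x,r)}b,
\]
where the ball is taken in $\R^N$. We first construct the functions $\chi$ to
be used in Lemma~\ref{L:pair}.
\begin{Lemma}\label{L:chi}
There exist $L_0\ge\Lambda$ and $C_0\ge1$ with the following property. If
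$x\in\Omega$, $0<\rho\le r_\Omega$, and $\beta(x,\rho)>L_0\rho^\alpha$, then
there is $\chi=\chi[x,\rho]\in H^1_0(\Omega)$ such that
\begin{gather}
C_0^{-1}\Gamma_\rho(x,\cdot)\le\chi\le C_0\Gamma_\rho(x,\cdot),\label{eq:c1}\\
0\le-\Delta\chi\le
\min\Big\{\rho^{-N},\ \frac{C_0}{\rho^2\beta(x,\rho)}\,b\chi\Big\},\label{eq:c2}\\
\|\nabla\chi\|_{L^2(\Omega)}^2\le C_0\rho^{2-N}.\label{eq:c3}
\end{gather}
For fixed $\rho$, the function $\Delta\chi[x,\rho](z)$ is measurable in
$(x,z)$.
\end{Lemma}
\begin{proof}
If $\alpha=0$, the hypothesis is never satisfied because $L_0\ge\Lambda$. Let
$\alpha=k+\sigma$ with $\sigma\in(0,1]$, and write $\beta=\beta(x,\rho)$. The
Taylor polynomial $P$ of $b$ of order $k$ at $x$ satisfies
\[
|b-P|\le C\rho^\alpha\le C\beta/L_0\quad\text{in }B(x,\rho).
\]
In particular, $\sup_{B(x,\rho)}|P|\ge\beta/2$ if $L_0$ is large. By
\eqref{eq:cork}, there is a ball
$B(y_0,2\kappa\rho)\subset\Omega\cap B(x,\rho)$. Let $y_1$ maximize $|P|$
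over $\overline{B(y_0,\kappa\rho)}$. All norms on the polynomials of degree
at most $k$ are equivalent, so
\[
\sup_{B(y_0,2\rho)}\big(|P|+\rho|\nabla P|\big)\le C|P(y_1)|.
\]
Hence $|P|\ge2c_1\beta$ on $B(y_1,c_1\rho)$ for some $c_1\in(0,\kappa/2)$
independent of $L_0$. Increasing $L_0$, we get $b\ge c_1\beta$ on this ball.
Consequently, the set
\[
D:=\{y\in\Omega\cap B(x,\rho):\ \delta(y)\ge c_1\rho,\ b(y)\ge c_1\beta\}
\]
contains $B(y_1,c_1\rho)$. Thus $|D|\asymp\rho^N$, and
$\delta(y)\asymp\delta(x)+\rho$ for $y\in D$. Define
\[
\chi(z):=d\rho^{-N}\int_DG(y,z)\,dy,\qquad d:=\min\{1,\delta(x)/\rho\}.
\]
Then $-\Delta\chi=d\rho^{-N}\mathbf 1_D$, which is measurable in $(x,z)$.

We check \eqref{eq:c1}, writing $R=\rho+|x-z|$. If $|x-z|\ge2\rho$, then
$|y-z|\asymp R$ for $y\in D$. In this case \eqref{eq:c1} follows from
\eqref{eq:G} and
\[
d\,\min\Big\{1,\frac{\delta(x)+\rho}{R}\Big\}\asymp
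\min\Big\{1,\frac{\delta(x)}{R}\Big\}.
\]
If $|x-z|<2\rho$, then
$\Gamma_\rho(x,z)\asymp d\rho^{2-N}\min\{1,\delta(z)/\rho\}$. The lower bound
follows from \eqref{eq:G}, since $|y-z|\le3\rho$ and $\delta(y)\ge c_1\rho$
on $D$. The upper bound follows from
\begin{equation}\label{eq:near}
\int_{\Omega\cap B(z,6\rho)}G(y,z)\,dy
\le C\int_{B(z,6\rho)}\frac{\min\{|y-z|,\delta(z)\}}{|y-z|^{N-1}}\,dy
\le C\rho\min\{\rho,\delta(z)\}.
\end{equation}

By \eqref{eq:c1}, we have $\chi\asymp d\rho^{2-N}$ on $D$. Since
$b\ge c_1\beta$ on $D$, this gives \eqref{eq:c2}. It also gives
$\|\nabla\chi\|^2_{L^2}=d\rho^{-N}\int_D\chi\,dz\le C\rho^{2-N}$, which is
\eqref{eq:c3}.
\end{proof}

We now fix the notation for the dyadic decomposition. Let
$\varepsilon\in(0,1)$. Constants which also depend on $\varepsilon$ are
written $C_\varepsilon$. Set
\[
K:=\Big(\frac{2C_0}{\varepsilon}\Big)^{1/2},\qquad L:=L_0K^\alpha,\qquad
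r_j:=2^{-j},\qquad\sigma_j(x):=r_j^2\beta(x,r_j).
\]
Let $j_0\ge0$ be the least integer such that $Kr_{j_0}\le r_\Omega$ and
$\Lambda r_{j_0}^2\le\varepsilon/v_0$. For $x\in\Omega$ and $j\ge j_0$, let
$v_j(x)$ be the power of $2$ satisfying
\begin{equation}\label{eq:vj}
\frac{\varepsilon}{\sigma_j(x)}\le v_j(x)<\frac{2\varepsilon}{\sigma_j(x)}.
\end{equation}
Then $v_j(x)\ge v_0$. Since $\sigma_{j+1}\le\sigma_j/4$, the sequence
$v_j(x)$ is strictly increasing in $j$. Finally, set
\[
J(x):=\{j\ge j_0:\ \beta(x,r_j)>Lr_j^\alpha\}.
\]
For $j\in J(x)$, Lemma~\ref{L:chi} applies with $\rho=Kr_j$, and we put
$\chi_{x,j}:=\chi[x,Kr_j]$. By \eqref{eq:c2} and the choice of $K$,
\begin{equation}\label{eq:sub}
0\le-\Delta\chi_{x,j}\le\frac{C_0}{K^2\sigma_j(x)}\,b\chi_{x,j}
\le\frac{v_j(x)}{2}\,b\chi_{x,j}.
\end{equation}

\begin{Proposition}\label{P:pot}
Let $\gamma:=(N-2)/(2+\alpha)$. For all $x\in\Omega$, $\rho\ge0$, and $T\ge0$,
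\begin{multline*}
\int_{\{u\le T\}}\Gamma_\rho(x,z)\,d\mu(z)\\
\le C\varepsilon T+C_\varepsilon\bigg(1+\int_{\{u\le T\}}f'(u)^\gamma\,d\mu
+\sum_{j\in J(x),\ r_j>\rho}\int_\Omega\chi_{x,j}\,d\nu_{v_j(x)}\bigg).
\end{multline*}
\end{Proposition}
\begin{proof}
We omit $x$ from $\sigma_j(x)$ and $v_j(x)$, and set $\tau_j:=\tau(v_j)$. By
Lemma~\ref{L:Ned}, the region $\rho+|x-z|\ge r_{j_0}$ contributes at most
$r_{j_0}^{2-N}\mu(\Omega)\le C_\varepsilon$. Up to a null set, the rest of
$\Omega$ is the disjoint union of the shells
\[
S_j:=\{z\in\Omega:\ r_{j+1}\le\rho+|x-z|<r_j\}\subset B(x,r_j),
\qquad j\ge j_0,\quad r_j>\rho.
\]
On $S_j\cap\{u\le T\}$, we have $\Gamma_\rho(x,\cdot)\le Cr_j^{2-N}$ and
\begin{equation}\label{eq:split}
d\mu\le b\,f(\min\{\tau_j,T\})\,dz+d\nu_{v_j}.
\end{equation}

The first term in \eqref{eq:split} contributes at most a constant times
\[
\sum_{j\ge j_0}\sigma_jf(\min\{\tau_j,T\})
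=f(0)\sum_{j\ge j_0}\sigma_j
+\int_0^Tf'(t)\sum_{j\ge j_0,\ \tau_j>t}\sigma_j\,dt.
\]
If $\tau_j>t$, then $f'(t)\sigma_j\le2v_j\sigma_j\le4\varepsilon$. Since
$\sigma_{j+1}\le\sigma_j/4$, the last integrand is at most $16\varepsilon/3$.
This contribution is therefore at most $C+C\varepsilon T$.

We turn to the second term in \eqref{eq:split}. Suppose first that
$j\notin J(x)$. We have $\nu_{v_j}\le\mu$, and $\nu_{v_j}$ is carried by
$\{u>\tau_j\}$. On this set,
\[
f'(u)\ge v_j\ge\frac{\varepsilon}{Lr_j^{2+\alpha}},\qquad\text{so that}\qquad
r_j^{2-N}\le C_\varepsilon f'(u)^\gamma.
\]
As the shells are disjoint, all such $j$ together contribute at most
$C_\varepsilon\int_{\{u\le T\}}f'(u)^\gamma\,d\mu$.

Suppose now that $j\in J(x)$. On $S_j$ we have
$Kr_j+|x-z|\le2(K+1)(\rho+|x-z|)$. By \eqref{eq:c1}, it follows that
$\Gamma_\rho(x,\cdot)\le C_\varepsilon\Gamma_{Kr_j}(x,\cdot)
\le C_\varepsilon\chi_{x,j}$ on $S_j$. Summing over $j$ completes the proof.
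\end{proof}

\section{Uniform estimates of stable solutions}
In this section we prove Proposition~\ref{P:main}. We first rescale
Proposition~\ref{P:Ern}.
\begin{Lemma}\label{L:loc}
Let $N\le9$. There is $\rho_1\in(0,r_\Omega]$, depending only on $\Omega$,
with the following property. Let $x_0\in\Omega$ and $0<\rho\le\rho_1$ satisfy
\begin{equation}\label{eq:flat}
\tfrac14b(x_0)\le b\le\tfrac94b(x_0),\qquad\rho|\nabla b|\le2b(x_0)
\qquad\text{in }B(x_0,\rho).
\end{equation}
Then there is $x\in\Omega\cap B(x_0,\rho)$ such that
\[
u(x_0)\le C\int_\Omega\Gamma_\rho(x,z)\,d\mu(z).
\]
\end{Lemma}
\begin{proof}
Extend $f$ by $f(0)\exp(f'(0)t/f(0))$ for $t<0$. The extension is $C^1$,
positive, nondecreasing, and convex. The function $w(y):=u(x_0+\rho y)$ solves
\[
-\frac{b(x_0)}{b(x_0+\rho y)}\,\Delta w=g(w),\qquad g:=\rho^2b(x_0)f.
\]
By \eqref{eq:flat}, the coefficient has absolute ellipticity and Lipschitz
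bounds on $B(0,1)$. By stability, the first Dirichlet eigenfunction
$\varphi>0$ of $-\Delta-bf'(u)$ satisfies $\Delta\varphi+bf'(u)\varphi\le0$.
After division by $b$ and a change of variables, it provides the function
$\varphi$ required in Proposition~\ref{P:Ern}.

Let $c>0$ be small, depending on $\Omega$. If $\delta(x_0)\ge c\rho$, we
apply Proposition~\ref{P:Ern} to $w$ in $B(0,c)$. Otherwise we flatten the
rescaled boundary near its point closest to the origin, and apply it in a
half-ball of fixed radius. For $\rho\le\rho_1$, the flattening maps and their
inverses have uniformly bounded first and second derivatives. Since the
constant in Proposition~\ref{P:Ern} does not depend on $g$, in both cases
\[
u(x_0)\le C\rho^{-N}\int_{\Omega\cap B(x_0,\rho)}u\,dy
=C\int_\Omega\Big(\rho^{-N}\int_{\Omega\cap B(x_0,\rho)}G(y,z)\,dy\Big)d\mu(z).
\]
By \eqref{eq:cork}, we can choose $x\in\Omega\cap B(x_0,\rho)$ with
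$\delta(x)\ge\kappa\rho$. Then $\delta(y)\le C\delta(x)$ for
$y\in\Omega\cap B(x_0,\rho)$. The expression in parentheses is at most
$C\Gamma_\rho(x,z)$, by \eqref{eq:G} if $|x-z|\ge4\rho$ and by
\eqref{eq:near} if $|x-z|<4\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main} {\rm(i)}]
Let $M:=\max u=u(x_0)$. Since $N\le4+\alpha$, we have $\gamma\le1$, and
Lemma~\ref{L:Ned} gives $\int_\Omega f'(u)^\gamma\,d\mu\le C$. For
$j\in J(x)$, Lemma~\ref{L:pair} applies to $\chi_{x,j}$ by \eqref{eq:sub}.
Using \eqref{eq:c3} and \eqref{eq:vj}, we obtain
\[
\int_\Omega\chi_{x,j}\,d\nu_{v_j(x)}
\le C_\varepsilon\sigma_j(x)\,r_j^{\frac{2-N}{2}}
=C_\varepsilon\beta(x,r_j)\,r_j^{\frac{6-N}{2}}.
\]
Thus Proposition~\ref{P:pot} with $T=M$ yields, for all $x\in\Omega$ and
$\rho\ge0$,
\begin{equation}\label{eq:sup}
\int_\Omega\Gamma_\rho(x,z)\,d\mu(z)\le C\varepsilon M
+C_\varepsilon\Big(1+\sum_{j\ge0,\ r_j>\rho}\beta(x,r_j)\,r_j^{\frac{6-N}{2}}\Big).
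\end{equation}

If $N\le5$, the sum is bounded because $\beta\le\Lambda$. Taking $x=x_0$ and
$\rho=0$, we deduce from \eqref{eq:G} that
$M\le C\varepsilon M+C_\varepsilon$.

Let $6\le N\le9$. Then $\alpha\ge2$, so $|\nabla^2b|\le C$ in $\R^N$.
Minimizing the right-hand side of $0\le b(y)+\nabla b(y)\cdot h+C|h|^2$ over
$h\in\R^N$, we get Glaeser's inequality $|\nabla b|^2\le Cb$ (see \cite{G}).
Hence $|\nabla\sqrt b|\le\ell$ for some $\ell=\ell(N,\alpha,\Lambda)>0$. Set
\[
\rho:=\min\Big\{\rho_1,\frac{\sqrt{b(x_0)}}{2\ell}\Big\}.
\]
Then \eqref{eq:flat} holds, and $\sqrt{b(x_0)}\le C\rho$ because
$b\le\Lambda$. Let $x$ be given by Lemma~\ref{L:loc}. For $r_j>\rho$, we have
$B(x,r_j)\subset B(x_0,2r_j)$, and so
\[
\beta(x,r_j)\le\big(\sqrt{b(x_0)}+2\ell r_j\big)^2\le Cr_j^2.
\]
The sum in \eqref{eq:sup} is then at most
$C\sum_{j\ge0}r_j^{(10-N)/2}\le C$. By Lemma~\ref{L:loc}, we again obtain
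$M\le C\varepsilon M+C_\varepsilon$.

In both cases $C$ is independent of $\varepsilon$. Choosing $\varepsilon$
small proves (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main} {\rm(ii)}]
Let $E:=\|\nabla u\|_{L^2}^2=\int_\Omega u\,d\mu$. By the symmetry of $G$,
\[
E=\int_\Omega\int_\Omega G(x,z)\,d\mu(z)\,d\mu(x)
\le2\int_\Omega\int_{\{u\le u(x)\}}G(x,z)\,d\mu(z)\,d\mu(x).
\]
We estimate the inner integral by \eqref{eq:G} and Proposition~\ref{P:pot}
with $\rho=0$ and $T=u(x)$. Since $N\le6+2\alpha$, we have $\gamma\le2$.
Hence
\[
f'(u(z))^\gamma\le\big(1+f'(u(x))\big)\big(1+f'(u(z))\big)
\quad\text{if }u(z)\le u(x),
\]
and the double integral of the right-hand side is bounded by
Lemma~\ref{L:Ned}. It follows that
\begin{equation}\label{eq:E}
E\le C\varepsilon E+C_\varepsilon\Big(1+\sum_v\int_\Omega\chi^v\,d\nu_v\Big).
\end{equation}
Here $v$ runs over the powers of $2$ with $v\ge v_0$, and
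\[
\chi^v:=\sum_{j\ge j_0}\int_{X_{v,j}}\chi_{x,j}\,d\mu(x),\qquad
X_{v,j}:=\{x\in\Omega:\ j\in J(x),\ v_j(x)=v\}.
\]

Fix $v$. The sets $X_{v,j}$ are disjoint because $v_j(x)$ is strictly
increasing in $j$. Only finitely many are nonempty, because
$v_j(x)\ge\varepsilon/(\Lambda r_j^2)$. By \eqref{eq:c2} and \eqref{eq:sub},
$\chi^v$ is therefore the Green potential of a bounded function, and
$0\le-\Delta\chi^v\le\frac v2b\chi^v$. Moreover, \eqref{eq:c1} and
\eqref{eq:G} give
\[
0\le\chi^v\le C\int_\Omega G(x,\cdot)\,d\mu(x)=Cu.
\]
Using this bound twice, we find
\[
\|\nabla\chi^v\|_{L^2}^2=\int_\Omega\chi^v(-\Delta\chi^v)\,dz
\le C\int_\Omega u\,(-\Delta\chi^v)\,dz=C\int_\Omega\chi^v\,d\mu\le CE.
\]
By Lemma~\ref{L:pair}, the sum in \eqref{eq:E} is at most
$CE^{1/2}\sum_vv^{-1}\le CE^{1/2}$. Choosing $\varepsilon$ small, we arrive
at $E\le C(1+E^{1/2})$. This proves (ii), and completes the proofs of
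Theorems~\ref{T1} and~\ref{T2}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}
Let $\Omega=B(0,1)$. We treat both cases at once, with $\theta:=1$ in case
(i) and $\theta:=1/2$ in case (ii). The number
\[
\alpha_*:=\theta(N-2)-2>0
\]
equals $N-4$ and $(N-6)/2$, respectively. We write radial functions in the
variable $s=|x|^{2-N}\in[1,\infty)$. If $w(x)=W(s)$, then
\begin{equation}\label{eq:rad}
\Delta w=(N-2)^2s^{2+\frac{2}{N-2}}\,W''(s),\qquad
\int_\Omega|\nabla w|^2\,dx=c_N\int_1^\infty W'(s)^2\,ds.
\end{equation}
We prescribe the solution and the values of $f'$ along it, and then read off
$f$ and $a$. The slope $f'$ will increase only just after the flux of the
solution has dropped, which costs very little stability.

Let $Y_0:=100$ and $Y_k:=\exp(Y_{k-1})$ for $k\ge1$. Set
\[
p_k:=Y_k^{-\theta},\qquad V_k:=Y_k^{\theta}\,Y_{k-1}^{-3}\qquad(k\ge1).
\]
Then $p_k\downarrow0$, $V_k\uparrow\infty$, and $p_kV_k=Y_{k-1}^{-3}$. Fix a
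smooth nondecreasing function $\phi$ with $\phi=0$ on $(-\infty,1]$ and
$\phi=1$ on $[2,\infty)$. For $s\ge1$, define
\begin{gather*}
p(s):=p_1+\sum_{k\ge1}(p_{k+1}-p_k)\,\phi\Big(\frac{s}{Y_k}\Big),\qquad
V(s):=V_1+\sum_{k\ge1}(V_{k+1}-V_k)\,\phi\Big(\frac{s}{2Y_k}\Big),\\
P(s):=(1+e^{-s})p(s),\qquad U(s):=\int_1^sP\,dt,\qquad
F(s):=1+\int_1^sVP\,dt.
\end{gather*}
The factor $1+e^{-s}$ serves only to make $P'$ strictly negative. Let
$I_1:=[1,2Y_1]$ and $I_k:=[2Y_{k-1},2Y_k]$ for $k\ge2$. Then
\begin{equation}\label{eq:Ik}
P\le2p_k,\quad V\le V_k\quad\text{on }I_k;\qquad
P\ge p_k,\quad V=V_k\quad\text{on }[4Y_{k-1},Y_k].
\end{equation}
In particular $VP\le1$, so $1\le F(s)\le s$. Since $p_kY_k\ge1$, the function
$U$ is a diffeomorphism of $[1,\infty)$ onto $[0,\infty)$. We define
\[
f:=F\circ U^{-1},\qquad h:=-\frac{P'}{F}>0,\qquad
a(x):=(N-2)^2s^{2+\frac{2}{N-2}}\,h(s)\quad(0<|x|\le1).
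\]
We set $a(0):=0$, and extend $a$ outside $\Omega$ as a smooth positive radial
function which is constant for large $|x|$. Since $f(0)=1$ and $f'(U)=V$, the
function $f$ satisfies \eqref{eq:f}. By construction, $-U''=hf(U)$.

\begin{Proposition}\label{P:ex}
The weight $a$ belongs to $C^\alpha(\R^N)$ for all $\alpha<\alpha_*$. For
this choice of $a$ and $f$, we have $\lambda^*=1$ and $u^*(x)=U(|x|^{2-N})$.
\end{Proposition}
We prepare two lemmas.
\begin{Lemma}\label{L:reg}
We have $a\in C^\alpha(\R^N)$ for all $\alpha<\alpha_*$, and
$\int_0^\infty dt/f(t)<\infty$.
\end{Lemma}
\begin{proof}
Let $\mathcal D:=s\,d/ds$, $k\ge2$, and $s\in I_k$. Constants in this proof
may depend on the order $i$ of differentiation, but not on $k$. By
\eqref{eq:Ik} and $4Y_{k-1}^{-2}\le1$,
\begin{equation}\label{eq:Flow}
F(s)\ge1+\big(\min\{s,Y_k\}-4Y_{k-1}\big)_+Y_{k-1}^{-3}\ge\frac{s}{2Y_{k-1}^3}.
\end{equation}
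On $I_k$ we have $|\mathcal D^iV|\le CV_k$ and $|\mathcal D^iP|\le Cp_k$ for
$i\ge0$. As $\mathcal DF=sVP$, it follows that
$|\mathcal D^iF|\le CsY_{k-1}^{-3}\le CF$ for $i\ge1$. Therefore
\[
|\mathcal D^i(1/F)|\le C/F\le CY_{k-1}^3/s\qquad(i\ge0).
\]
Next, $-sP'=-(1+e^{-s})\mathcal Dp+se^{-s}p$. Within $I_k$, the first term is
supported in $[Y_k,2Y_k]$. There $Y_{k-1}\le\log s$, and this term and its
$\mathcal D$-derivatives are $O(s^{-\theta})$. The second term and its
$\mathcal D$-derivatives are $O(e^{-s/2})$, while $Y_{k-1}\le s$ on $I_k$.
Since $a=(N-2)^2s^{1+\frac2{N-2}}(-sP')/F$, we obtain
$|\mathcal D^ia|\le Cs^{\frac{2}{N-2}-\theta}(\log s)^3$. In terms of $x$,
\[
|\nabla^ia(x)|\le C|x|^{\alpha_*-i}\,\big|\log|x|\big|^3
\quad\text{for small }|x|\text{ and all }i\ge0.
\]
This implies the first assertion. Finally, \eqref{eq:Ik} and \eqref{eq:Flow}
give
\[
\int_0^\infty\frac{dt}{f(t)}=\int_1^\infty\frac PF\,ds
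\le C+4\sum_{k\ge2}Y_k^{-\theta}(\log Y_k)^3\log(2Y_k)<\infty.\qedhere
\]
\end{proof}

The second lemma is a comparison principle in the spirit of \cite{BV}. We
prove it directly, since $U$ has infinite energy in case (ii).
\begin{Lemma}\label{L:comp}
Let $W\in C^2([1,\infty))$ satisfy $W\ge0$, $W(1)=0$, and $-W''\ge hf(W)$.
Then $W\ge U$.
\end{Lemma}
\begin{proof}
Let $\xi$ be a Lipschitz function on $[1,\infty)$ with bounded support and
$\xi(1)=0$. Put $\zeta:=\xi/F$. Since $F''+hVF=V'P$, integration by parts
gives
\[
\int_1^\infty\big((\xi')^2-hV\xi^2\big)\,ds
=\int_1^\infty F^2(\zeta')^2\,ds-\int_1^\infty FV'P\,\zeta^2\,ds.
\]
As $F\ge1$, we have $\zeta(s)^2\le s\int_1^\infty F^2(\zeta')^2\,dt$. The
function $V'$ is supported in the intervals $[2Y_k,4Y_k]\subset I_{k+1}$.
Hence $F\le s$ and \eqref{eq:Ik} yield
\[
\int_1^\infty sFV'P\,ds\le\sum_{k\ge1}16Y_k^2\cdot2p_{k+1}V_{k+1}
=32\sum_{k\ge1}Y_k^{-1}\le\frac12.
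\]
We conclude that
\begin{equation}\label{eq:stab}
\int_1^\infty\big((\xi')^2-hV\xi^2\big)\,ds
\ge\frac12\int_1^\infty F^2\big((\xi/F)'\big)^2\,ds.
\end{equation}

By convexity, $-(U-W)''\le hV(U-W)$. Let $w:=(U-W)_+$. Let $\eta$ be equal to
$1$ on $[1,R]$, affine on $[R,2R]$, and $0$ on $[2R,\infty)$. We multiply the
inequality by $w\eta^2$ and use \eqref{eq:stab} with $\xi=w\eta$. This gives
\[
\frac12\int_1^RF^2\big((w/F)'\big)^2\,ds
\le\int_1^\infty w^2(\eta')^2\,ds\le\frac{U(2R)^2}{R}.
\]
Take $R=Y_k^2$. By \eqref{eq:Ik}, we have $P(s)\le Cs^{-1/2}$ for all $s$,
and so
\[
U(2R)\le U(2Y_k)+4Y_k^2p_{k+1}\le CY_k^{1/2}.
\]
Thus $U(2R)^2/R\to0$ as $k\to\infty$. It follows that $w/F$ is constant, and
$w\equiv0$ because $w(1)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ex}]
The regularity of $a$ is contained in Lemma~\ref{L:reg}. A minimal solution
is unique, hence radial, and it is smooth in $\overline\Omega\setminus\{0\}$.
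By \eqref{eq:rad}, its profile $W_\lambda$ solves
$-W_\lambda''=\lambda hf(W_\lambda)$. If $\lambda\ge1$, Lemma~\ref{L:comp}
would give $W_\lambda\ge U$, which is impossible since $U$ is unbounded. Thus
$\lambda^*\le1$.

For $0<\lambda<1$, we use the concave truncation of Brezis, Cazenave, Martel,
and Ramiandrisoa \cite{BCMR}. Let $H(t):=\int_0^tdr/f(r)$ and
$\Psi:=H^{-1}(\lambda H)$. Then $0\le\Psi(t)\le t$, and $\Psi$ is bounded by
Lemma~\ref{L:reg}. Moreover,
\[
\Psi'=\frac{\lambda f(\Psi)}{f},\qquad
\Psi''=\frac{\lambda f(\Psi)\big(\lambda f'(\Psi)-f'\big)}{f^2}\le0.
\]
Hence $W:=\Psi(U)$ satisfies $-W''\ge\lambda hf(W)$. It is bounded,
increasing, and concave, so $\int_1^\infty(W')^2\,ds<\infty$. Since a point
has zero capacity, $W(|x|^{2-N})$ is a supersolution to problem~\eqref{P}. By
Lemma~\ref{L:min}, $u_\lambda$ exists and $W_\lambda\le W\le U$. Thus
$\lambda^*=1$.

The limit $W^*:=\lim_{\lambda\uparrow1}W_\lambda$ satisfies $0\le W^*\le U$
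and $-(W^*)''=hf(W^*)$. Lemma~\ref{L:comp} shows that $W^*=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We take $a$ and $f$ as in Proposition~\ref{P:ex}. Since $U$ is unbounded, so
is $u^*$. By \eqref{eq:rad} and \eqref{eq:Ik}, the integral
$\int_\Omega|\nabla u^*|^2\,dx$ is comparable to
\[
\sum_{k\ge1}p_k^2Y_k=\sum_{k\ge1}Y_k^{1-2\theta}.
\]
This series converges for $\theta=1$ and diverges for $\theta=1/2$, which
gives (i) and (ii).
\end{proof}

\end{document}
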